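\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\eps}{{\varepsilon}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Angle structures by counting hooks]{Angle structures for veering triangulations by counting hooks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K32, 57Q15}

\begin{document}

\begin{abstract}
Hodgson, Rubinstein, Segerman, and Tillmann proved that veering triangulations carry positive angle structures, and Futer and Gu\'eritaud found such structures with a lower bound on the smallest angle. We give a short, self-contained proof of both results, with a better constant. The angles come from one formula, which counts L--shaped paths of tetrahedra.
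\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the interior of a compact oriented $3$--manifold bounded by tori, and let $\tau$ be a finite ideal triangulation of $M$. An \emph{angle} of $\tau$ is a tetrahedron together with one of its six edges. The angles at an edge of $\tau$ form a cycle, whose length is the \emph{degree} of that edge.

\begin{define}
A \emph{generalized angle structure} gives a real value to each angle, with equal values on opposite edges of a tetrahedron, so that
\begin{enumerate}
\item the three values in each tetrahedron add up to $\pi$;
\item the values around each edge of $\tau$ add up to $2\pi$.
\end{enumerate}
The structure is \emph{positive} if all values are positive, and \emph{taut} if all values lie in $\{0,\pi\}$.
\end{define}

Given a taut structure, call its $\pi$--angles \emph{wide} and its $0$--angles \emph{thin}. A tetrahedron then has two wide edges, its \emph{diagonals}, and four thin edges. Every edge of $\tau$ carries exactly two wide angles. They split the other angles at that edge into two strings of consecutive thin angles, called \emph{fans}. We write $d_{\max}$ for the greatest length of a fan and $e_{\max}$ for the greatest degree of an edge.

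The next notion is due to Agol \cite{agol}. We use the formulation of Hodgson, Rubinstein, Segerman, and Tillmann \cite{hrst}, which requires no transverse orientation; it is equivalent to \cite[Definition 1.2]{fg}.

\begin{define}\label{def:veering}
A taut structure is \emph{veering} if the edges of $\tau$ are colored red and blue so that, at every vertex of every tetrahedron, the three edges in counterclockwise order are a diagonal (of either color), a blue thin edge, and a red thin edge. A tetrahedron is a \emph{hinge} if its two diagonals have different colors, and a \emph{non-hinge} otherwise.
\end{define}

The main theorem of \cite{hrst} says that a veering triangulation admits a positive angle structure. Its proof combines linear programming duality with normal surface theory, and gives no estimate. Futer and Gu\'eritaud then proved the following.

\begin{theorem}[Theorem 1.4 of \cite{fg}]\label{thm:fg}
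Every veering triangulation has a positive angle structure in which all angles are at least $\pi/(12\,d_{\max}^2)$, and hence at least $\pi/(12\,(e_{\max}-3)^2)$.
\end{theorem}

Their proof decomposes the cusp tori into ladders, and deforms the angles along a nested family of curves in these ladders, keeping track of how many curves cross each triangle. It needs a transverse orientation, so the general case is reached by averaging in a double cover. We will prove a slightly stronger statement without any of these steps.

\begin{theorem}\label{thm:main}
The taut structure of a veering triangulation can be deformed to a positive angle structure in which every angle $\theta$ satisfies
$$\theta \:\geq\: \frac{\pi}{6\,(d_{\max}-2)^2+3} \:\geq\: \frac{\pi}{6\,d_{\max}^2} \:\geq\: \frac{\pi}{6\,(e_{\max}-3)^2}.$$
\end{theorem}

Here is the idea. Any system of weights on the edges of $\tau$ deforms the taut structure. Large, nearly constant weights make every angle positive, except for one in each non-hinge tetrahedron. That last angle is a mixed second difference of the weights, taken with respect to two moves that commute away from the hinges. To make it positive, we sum the constant function $1$ along one move and then along the other. Each sum has at most $d_{\max}-2$ terms, which accounts for the quadratic bound.

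The proof quotes no earlier result, but it owes several ideas to earlier work. Lemma \ref{lemma:face} is standard; compare \cite[Section 2]{hrst}. Lemma \ref{lemma:weights} is a form of the Neumann--Zagier relations \cite{nz}, and describes the leading--trailing deformations around edges from \cite[Section 4]{fg:survey}. The case of constant weights is \cite[Lemma 4.1]{fg}. Our two moves are the steps of the walks through normal quadrilaterals in \cite[Section 3]{hrst}. The closest predecessor of our double sum is the proof of \cite[Proposition 5.1]{fg}, where a curve running along one fan is weighted by a height measured in another, and the error terms at hinges turn out to have a favorable sign. What we add is the hook count, whose recursion \eqref{eq:recursion} replaces all analysis of the cusps.

\subsection{Organization}
Section \ref{sec:faces} records the one local property of veering that we need. Section \ref{sec:weights} turns edge weights into angles, and Section \ref{sec:hooks} constructs the weights. Theorem \ref{thm:main} is deduced in Section \ref{sec:bound}.

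\section{Observations from a face}\label{sec:faces}

From now on, $\tau$ is veering. Since $\tau$ need not be simplicial, we name the vertices of a tetrahedron before gluing, and carry three of the names along whenever we cross a face. Edges of a tetrahedron that become identified in $M$ are counted separately in all lists and sums.

The three pairs of opposite edges of an oriented tetrahedron appear in the same cyclic order at all four vertices. By Definition \ref{def:veering}, these pairs are the diagonals, two blue thin edges, and two red thin edges, in that order.

\begin{lemma}\label{lemma:face}
Every face has two edges of one color and a third edge, its \emph{odd} edge, of the other color. The odd edge is thin on both sides of the face. Each of the other two edges is wide on one side and thin on the other.
\end{lemma}

\begin{proof}
Seen from either side, the face has one wide edge, one blue thin edge, and one red thin edge. So there is an odd edge, and it is never the wide one. It remains to rule out a face $uvx$ in which $uv$ is wide on both sides. At the vertex $u$, the edge $ux$ would then follow $uv$ on one side and precede it on the other. Thus $ux$ would be both blue and red.
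\end{proof}

In particular, two wide angles are never consecutive, so no fan is empty. Also, an odd edge has a fan of length at least $2$. Therefore
\begin{equation}\label{eq:degrees}
2 \:\leq\: d_{\max} \:\leq\: e_{\max}-3 .
\end{equation}
We set $m := d_{\max}-2$.

\section{Deformations from edge weights}\label{sec:weights}

Let $w$ be a real function on the edges of $\tau$. Put $s(e)=w(e)$ if $e$ is red, and $s(e)=-w(e)$ if $e$ is blue. In each tetrahedron, let $R$ be the sum of $w$ over the two red thin edges, let $B$ be the sum of $w$ over the two blue thin edges, and let $X$ be the sum of $s$ over the two diagonals.

\begin{lemma}\label{lemma:weights}
For every $\eps\in\RR$, the values
\begin{equation}\label{eq:angles}
\theta_{\mathrm{wide}}=\pi-\eps(R+B), \qquad
\theta_{\mathrm{blue}}=\eps(R-X), \qquad
\theta_{\mathrm{red}}=\eps(B+X),
\end{equation}
placed on the diagonals, the blue thin edges, and the red thin edges respectively, form a generalized angle structure.
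\end{lemma}

\begin{proof}
The three values add up to $\pi$. The sums of $s$ over the three pairs of opposite edges are $X,-B,R$, in cyclic order. Hence \eqref{eq:angles} adds to the taut value of each pair $\eps$ times the difference between the sum over the next pair and the sum over the previous pair.

List the tetrahedra around an edge $uv$ as $uvx_ix_{i+1}$, for $i\in\ZZ/k\ZZ$, so that $uv,ux_i,ux_{i+1}$ are in counterclockwise order at $u$. The $i$-th angle at $uv$ changes by $\eps$ times
$$s(ux_i)+s(vx_{i+1})-s(ux_{i+1})-s(vx_i)=\delta_i-\delta_{i+1},$$
where $\delta_i=s(ux_i)-s(vx_i)$. These changes cancel, so the total angle at $uv$ is still $2\pi$.
\end{proof}

\section{Counting hooks}\label{sec:hooks}

The weights will be supplied by the following statement.

\begin{proposition}\label{prop:potential}
There is a function $f$ on the edges of $\tau$, with $0\leq f\leq 4m^2$, such that
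$$f(e_1)+f(e_2)-f(e_3)-f(e_4)\:\geq\: 4$$
whenever $e_1,e_2$ are the diagonals of a non-hinge tetrahedron and $e_3,e_4$ are its two thin edges of the same color as the diagonals.
\end{proposition}

A \emph{flag} is a wide angle together with a direction along its edge. There are four flags on each edge of $\tau$, and four flags in each tetrahedron. We call a flag hinge or non-hinge according to its tetrahedron. We write a flag as $[abcd]$, naming the vertices of its tetrahedron so that
\begin{itemize}
\item the flag lies on the diagonal $ac$, and points from $a$ to $c$;
\item the thin edges $ab$ and $cd$ have the same color as $ac$.
\end{itemize}

Let $p=[abcd]$ be a non-hinge flag, in a tetrahedron $\Delta$. Then $ac,bd,ab,cd$ share one color, while $ad$ and $bc$ have the other. By Lemma \ref{lemma:face}, the edge $ab$ is wide in the tetrahedron beyond the face $abd$, and $cd$ is wide in the tetrahedron beyond $bcd$. Call the new vertices of these tetrahedra $x$ and $y$. This gives two \emph{moves}, defined on non-hinge flags only:
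\begin{equation}\label{eq:moves}
\alpha[abcd]=[axbd], \qquad \beta[abcd]=[dbcy].
\end{equation}
The letters are correctly ordered, because $bd$ has the color of $ab$ and $cd$. Finally, the edge $bd$ has exactly one wide angle besides that of $\Delta$. Let $\gamma p$ be the flag at this other angle that points from $d$ to $b$.

\begin{lemma}\label{lemma:moves}
Let $p=[abcd]$ be a flag in a non-hinge tetrahedron $\Delta$.
\begin{enumerate}
\item\label{item:stop} If $p,\alpha p,\dots,\alpha^{k-1}p$ are all non-hinge, then $k\leq m$. The same holds for $\beta$.
\item\label{item:commute} If $\beta p$ is non-hinge, then $\alpha\beta p=\gamma p$.
\item\label{item:list} As $q$ runs over the four flags in $\Delta$, the flags $q,\gamma q$ list the eight flags on $ac$ and $bd$, and the flags $\alpha q,\beta q$ list the eight flags on $ab$ and $cd$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{item:stop} By \eqref{eq:moves}, successive moves $\alpha$ cross the faces $abd$, $axd$, and so on. They turn in a fixed direction around the edge $ad$, which remains thin. So $p,\alpha p,\dots,\alpha^kp$ give $k+1$ consecutive thin angles at $ad$. The angle preceding them is also thin, because $ad$ is the odd edge of $acd$. These $k+2$ angles lie in one fan, whence $k\leq m$. For $\beta$, use the edge $bc$ and the face $abc$.

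\eqref{item:commute} The move $\alpha$ takes $[dbcy]$ across the face $dby$, to a flag pointing from $d$ to $b$. Walking around $bd$, we thus meet the wide angle of $\Delta$, then a thin angle in $dbcy$, then the wide angle of $\alpha\beta p$. The last of these must be the other wide angle at $bd$.

\eqref{item:list} The table shows the four flags in $\Delta$ and the directed edges of their images.
$$\begin{array}{c|c|c|c}
q & \alpha q & \beta q & \gamma q\\ \hline
{[abcd]} & a\to b \text{ beyond } abd & d\to c \text{ beyond } bcd & d\to b\\
{[cdab]} & c\to d \text{ beyond } bcd & b\to a \text{ beyond } abd & b\to d\\
{[badc]} & b\to a \text{ beyond } abc & c\to d \text{ beyond } acd & c\to a\\
{[dcba]} & d\to c \text{ beyond } acd & a\to b \text{ beyond } abc & a\to c
\end{array}$$
The outer columns contain both directions at both wide angles of each diagonal. The wide angles at $ab$ beyond $abd$ and beyond $abc$ are distinct, since otherwise $ab$ would have only one wide angle. The same goes for $cd$. So the middle columns contain all flags on $ab$ and $cd$.
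\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:potential}]
A \emph{hook} from a flag $p$ is a sequence
$$p,\ \alpha p,\ \dots,\ \alpha^ip,\ \beta\alpha^ip,\ \dots,\ \beta^j\alpha^ip \qquad (i,j\geq 0)$$
consisting entirely of non-hinge flags. Let $N(p)$ be the number of pairs $(i,j)$ that give a hook, and let $h(p)$ be the number of those with $i=0$. Both numbers are $0$ if $p$ is a hinge flag. By Lemma \ref{lemma:moves}\eqref{item:stop}, every hook has $i,j<m$, so $N(p)\leq m^2$. Define
$$f(e):=\sum_{p \text{ on } e} N(p).$$
There are four terms, so $0\leq f\leq 4m^2$.

Let $p$ be non-hinge. Sorting the hooks from $p$ by their first move gives
\begin{equation}\label{eq:recursion}
N(p)=h(p)+N(\alpha p), \qquad h(p)=1+h(\beta p).
\end{equation}
We also have
$$N(\beta p)\:\leq\: h(\beta p)+N(\gamma p).$$
Indeed, if $\beta p$ is a hinge flag, the left side is $0$. Otherwise equality holds, by \eqref{eq:recursion} applied to $\beta p$ and Lemma \ref{lemma:moves}\eqref{item:commute}. Combining the two displays,
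$$N(p)+N(\gamma p)-N(\alpha p)-N(\beta p)\:\geq\: h(p)-h(\beta p)\:=\:1 .$$
Add this inequality over the four flags in a non-hinge tetrahedron $abcd$. By Lemma \ref{lemma:moves}\eqref{item:list}, the result is $f(ac)+f(bd)-f(ab)-f(cd)\geq 4$.
\end{proof}

\section{Bounding the angles}\label{sec:bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With $f$ as in Proposition \ref{prop:potential}, apply Lemma \ref{lemma:weights} to
$$w:=6m^2+2-f, \qquad \eps:=\frac{\pi}{24m^2+12}.$$
All weights lie in $[2m^2+2,\,6m^2+2]$, so $R$ and $B$ lie in $[4m^2+4,\,12m^2+4]$. We check that each value in \eqref{eq:angles} is at least $4\eps$.

First, $\theta_{\mathrm{wide}}\geq\pi-\eps(24m^2+8)=4\eps$.

Next, consider $\theta_{\mathrm{blue}}=\eps(R-X)$. If both diagonals are red, then $R-X\geq 4$ is exactly the inequality of Proposition \ref{prop:potential}. If some diagonal is blue, then
$$X\:\leq\:(6m^2+2)-(2m^2+2)\:=\:4m^2,$$
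and again $R-X\geq4$.

Likewise, $B+X\geq 4$ by Proposition \ref{prop:potential} if both diagonals are blue, and because $X\geq-4m^2$ otherwise. Hence $\theta_{\mathrm{red}}\geq 4\eps$.

Thus every angle is at least $4\eps=\pi/(6m^2+3)$. The other two inequalities of the theorem follow from \eqref{eq:degrees}. Letting $\eps$ decrease to $0$ joins this structure to the taut one through positive angle structures.
\end{proof}

\begin{remark}
When $d_{\max}=2$, all the angles we obtain equal $\pi/3$, which is optimal. For large $d_{\max}$, punctured torus bundles show that the exponent $2$ cannot be lowered \cite[Remark 5.2]{fg}. We do not claim that the constant $6$ is best possible.
\end{remark}

\begin{remark}
The construction involves no choices, so the resulting angle structure is preserved by the symmetries of the veering triangulation. It differs from the taut structure by a combination of deformations around edges. By \cite[Section 6.2]{fg}, it therefore has zero angular holonomy on every cusp, as do the structures built in \cite[Sections 4 and 5]{fg}.
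\end{remark}

\begin{thebibliography}{9}

\bibitem{agol}
Ian Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Topology and geometry in dimension three, Contemp. Math., vol. 560, Amer. Math. Soc., Providence, RI, 2011, pp.~1--17.

\bibitem{fg:survey}
David Futer and Fran\c{c}ois Gu\'eritaud, \emph{From angled triangulations to hyperbolic structures}, Interactions between hyperbolic geometry, quantum topology and number theory, Contemp. Math., vol. 541, Amer. Math. Soc., Providence, RI, 2011, pp.~159--182.

\bibitem{fg}
David Futer and Fran\c{c}ois Gu\'eritaud, \emph{Explicit angle structures for veering triangulations}, Algebr. Geom. Topol. \textbf{13} (2013), no.~1, 205--235.

\bibitem{hrst}
Craig~D. Hodgson, J.~Hyam Rubinstein, Henry Segerman, and Stephan Tillmann, \emph{Veering triangulations admit strict angle structures}, Geom. Topol. \textbf{15} (2011), no.~4, 2073--2089.

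\bibitem{nz}
Walter~D. Neumann and Don Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985), no.~3, 307--332.

\end{thebibliography}

\end{document}
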